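\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\OO{\mathcal O}
\def\HH{\mathcal H}
\def\VV{\mathcal V}
\def\st{\mathrm{st}}

\begin{document}

\title[Stability of transversely holomorphic foliations]
{Stability and rigidity of transversely holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compact leaves with finite holonomy of a transversely holomorphic foliation are the points of a complex space. We show that if the foliated manifold is closed and connected and this space contains a compact divisor with ample normal bundle, then all leaves are compact with finite holonomy. This extends Brunella's global stability theorem from complex codimension one to every codimension. It follows that transversely holomorphic foliations admit no plugs, and that the relative form of Thurston's existence theorem fails for them in every dimension and codimension.
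\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

A transversely holomorphic foliation of complex codimension $n$ on a manifold $M$ of dimension $m=2n+k$ is given by local submersions to $\C^n$ which differ by biholomorphic maps. We always assume $n\geq 1$ and $k\geq 1$. Call a leaf \emph{stable} if it is compact and its holonomy group is finite. The stable leaves form a normal complex space $Y$ of dimension $n$, possibly empty.

Smooth foliations of real codimension at least $2$ are flexible. Thurston \cite{Th} proved that such a foliation, given near a closed set, extends to the whole manifold whenever it extends formally, that is, as a Haefliger structure together with an epimorphism from the tangent bundle to its normal bundle. On open manifolds, the existence of transversely holomorphic foliations is also a formal matter, see Haefliger \cite{Ha}, and Qian and Tang \cite{QT} have recently constructed the necessary holomorphic Haefliger structures over complexes of dimension less than $2n$. This raises the question whether Thurston's theorem has a transversely holomorphic analogue on closed manifolds.

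We answer the relative form of this question in the negative, for all $n$ and $k$. The results are the following.
\begin{enumerate}
\item If $M$ is closed and connected and $Y$ contains a nonempty compact divisor with ample normal bundle, then every leaf is stable.
\item A transversely holomorphic foliation of a compact connected manifold which is a flow box near the boundary is a flow box. In particular, there is no transversely holomorphic version of the plugs of Wilson \cite{Wi} and Kuperberg \cite{Ku}.
\item For all $n$ and $k$ there is a transversely holomorphic foliation near a compact subset of a closed manifold which extends formally, and extends as a smooth foliation, but has no transversely holomorphic extension. The formal extension can be taken to contain any prescribed foliated ball. So no such ball plays the role that the overtwisted disk has in contact geometry \cite{BEM}.
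\end{enumerate}
The absolute form of the question, in which nothing is prescribed on the closed manifold, is not settled here. Nor do we decide whether transversely holomorphic flows on spheres of dimension at least $5$ have closed orbits; (2) only excludes the usual way of destroying them.

When $n=1$ a divisor is a finite set, and (1) is the theorem of Brunella \cite{Br2} that one stable leaf makes all leaves stable. That is the closest earlier result, and our statements are new only for $n\geq 2$. For holomorphic foliations of compact K\"ahler manifolds one stable leaf suffices in any codimension, by Pereira \cite{Pe}. We make no assumption on the geometry of $M$. Transversely holomorphic flows on closed $3$-manifolds were classified by Brunella \cite{Br1} and Ghys \cite{Gh}.

The proof of (1) combines two known ideas with a bound on the number of plaques of a leaf. The first is to produce meromorphic first integrals from the finite dimensionality of a cohomology group, cf. \cite{Br2,BN}. The second is the classical study of the linear systems of a divisor with ample normal bundle, cf. Hartshorne \cite[Chapter III]{Har}.

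\medskip
Section~\ref{sBasic} collects the facts we quote. In Section~\ref{sPrincipalParts} we construct meromorphic first integrals with prescribed leading term along the divisor, and in Section~\ref{sStability} we use them to prove (1), which is Theorem~\ref{GlobalStability}.

Section~\ref{sPlugs} contains the proof of (2), and Section~\ref{sFormal} that of (3).

In Section~\ref{sHigherCodimension} we show by example that the divisor in (1) cannot be replaced by an arbitrary submanifold of positive dimension with ample normal bundle. An appendix fixes the terminology concerning Haefliger structures.

\section{Basic holomorphic functions}\label{sBasic}

Let $M$ carry a transversely holomorphic foliation. A function, or a map to a complex space, is \emph{basic holomorphic} if it is locally a holomorphic function of the transverse coordinates $z^1,\dotsc,z^n$. Write $\OO_M$ for the sheaf of basic holomorphic functions. These functions are constant on plaques, and on a connected open set they obey the identity principle.

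The common kernel $\VV\subset\C TM$ of the $dz^j$ is an involutive subbundle with $\VV+\overline\VV=\C TM$. The associated complex on the exterior powers of $\VV^*$ is elliptic and is a fine resolution of $\OO_M$. This gives:

\begin{theorem}[Duchamp--Kalka \cite{DK}, G\'omez-Mont \cite{GM}]\label{Finiteness}
If $M$ is closed, then $H^q(M;\OO_M)$ is finite dimensional for every $q$.
\end{theorem}

Let $M_\st$ be the union of the stable leaves and let
\begin{equation*}
p:M_\st\to Y
\end{equation*}
be the projection on its leaf space. We use Reeb's local stability theorem in the following form, see \cite[Chapter 2]{MM}. The set $M_\st$ is open, $Y$ is Hausdorff, and $p$ is open and proper. Each point of a stable leaf has arbitrarily small transversals $T$ on which the holonomy group $G$ of the leaf acts faithfully, and $p$ identifies $T/G$ with an open subset of $Y$. In our case $G$ acts by biholomorphic maps. By Cartan's theorem on finite quotients \cite{Ca}, $Y$ is a normal complex space, and $p$ is basic holomorphic.

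The last fact we need is a special case of Gabrielov's uniform finiteness theorem for relatively compact semianalytic sets \cite{Ga}, see also \cite[Section 3]{BM}.

\begin{theorem}\label{UniformFiniteness}
Let $B\subset\C^n$ be a closed ball and let $f$ be a holomorphic map from a neighborhood of $B$ to $\PP^r$. Then the number of connected components of $B\cap f^{-1}(w)$ is bounded independently of $w\in\PP^r$.
\end{theorem}

\section{Principal parts}\label{sPrincipalParts}

In this section $M$ is closed and $H$ is an effective Cartier divisor of $Y$ whose support $|H|$ is compact and nonempty. We assume that the normal bundle
\begin{equation*}
N=\OO_Y(H)|_H
\end{equation*}
is ample. The divisor may be singular or nonreduced.

If $h$ is a local equation of $H$, then $p^*h$ is a basic holomorphic function which does not vanish on any open set. These functions define a divisor $D$ with support $|D|=p^{-1}(|H|)$. Since $p$ is proper, $|D|$ is compact, hence closed in $M$. So for each $d\geq 0$ there is a sheaf $\OO_M(dD)$ on all of $M$, equal to $(p^*h)^{-d}\OO_M$ near $|D|$ and to $\OO_M$ elsewhere.

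Define the space of principal parts of order at most $d$ along $H$ by
\begin{equation*}
P_d=H^0(Y;\OO_Y(dH)/\OO_Y).
\end{equation*}
The exact sequence
\begin{equation}\label{LeadingTermSequence}
0\to\OO_Y((d-1)H)/\OO_Y\to\OO_Y(dH)/\OO_Y\to N^d\to 0
\end{equation}
gives an inclusion $P_{d-1}\subset P_d$ and a map
\begin{equation*}
\ell_d:P_d\to H^0(H;N^d),
\end{equation*}
the leading term, whose kernel is $P_{d-1}$.

\begin{lemma}\label{LeadingTerms}
The map $\ell_d$ is surjective for all large $d$.
\end{lemma}

\begin{proof}
The sheaves in \eqref{LeadingTermSequence} are coherent with compact support, so their cohomology groups are finite dimensional. Since $N$ is ample, $H^1(H;N^d)=0$ for large $d$. For these $d$ the map
\begin{equation*}
H^1(Y;\OO_Y((d-1)H)/\OO_Y)\to H^1(Y;\OO_Y(dH)/\OO_Y)
\end{equation*}
is surjective. The dimensions can decrease only finitely many times, so the map is eventually bijective. Its injectivity is equivalent to the surjectivity of $\ell_d$.
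\end{proof}

An element $u\in P_d$ pulls back to a section $p^*u$ of $\OO_M(dD)/\OO_M$, a sheaf supported on $|D|$. Let
\begin{equation*}
\delta u\in H^1(M;\OO_M)
\end{equation*}
be the image of $p^*u$ by the connecting homomorphism of
\begin{equation*}
0\to\OO_M\to\OO_M(dD)\to\OO_M(dD)/\OO_M\to 0.
\end{equation*}
By naturality $\delta u$ does not change when $u$ is viewed as an element of $P_{d+1}$. Thus $\delta$ is a linear map on $\bigcup_dP_d$. For $u\in P_d$, we have $\delta u=0$ if and only if $p^*u$ is the principal part of an element of $H^0(M;\OO_M(dD))$.

\begin{proposition}\label{FirstIntegrals}
There is a basic holomorphic map $f:M\to\PP^r$, for some $r$, whose restriction to some transversal has rank $n$ at some point.
\end{proposition}

\begin{proof}
By Theorem~\ref{Finiteness} the increasing sequence of subspaces $\delta(P_d)$ is eventually constant. Fix $d\geq 1$ so large that $\delta(P_d)=\delta(P_{d-1})$, that $\ell_d$ is surjective, and that $N^d$ is very ample.

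Let $t_1,\dotsc,t_r$ be a basis of $H^0(H;N^d)$. Pick $u_j\in P_d$ with $\ell_du_j=t_j$. After subtracting an element of $P_{d-1}$, which does not change the leading term, we have $\delta u_j=0$. So there is $g_j\in H^0(M;\OO_M(dD))$ with principal part $p^*u_j$. Let
\begin{equation*}
f=[1:g_1:\dotsb:g_r]\quad\text{on }M\setminus|D|.
\end{equation*}
Near a point of $|D|$, with $h$ a local equation of $H$, this is
\begin{equation}\label{fNearD}
f=[(p^*h)^d:(p^*h)^dg_1:\dotsb:(p^*h)^dg_r].
\end{equation}
The entries are basic holomorphic. On $|D|$ the first one vanishes and the others are the pullbacks of the coefficients of the $t_j$ in the frame $h^{-d}$, which have no common zero. So $f$ extends to a basic holomorphic map on $M$. The preimage of the hyperplane $w_0=0$ is exactly $|D|$, and on $|D|$ the map $f$ is the composition of $p$ with the injective map $[0:t_1:\dotsb:t_r]$ of $|H|$.

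Let $x\in|D|$ and let $T$ be a small transversal at $x$. By what we just showed, the fiber of $f|_T$ through $x$ is a fiber of $p|_T$, hence finite. So $f|_T$ has discrete fibers near $x$. If its maximal rank near $x$ were less than $n$, the constant rank theorem would give fibers of positive dimension.
\end{proof}

\section{Global stability}\label{sStability}

\begin{proposition}\label{BoundedPlaques}
Let $M$ be closed and connected. Suppose that $f:M\to\PP^r$ is basic holomorphic and has transverse rank $n$ at some point. Then every leaf is stable.
\end{proposition}

\begin{proof}
Let $Z$ be the set where the transverse rank of $f$ is less than $n$. This set is closed and is a union of leaves. In a chart it is the common zero set of finitely many basic holomorphic functions. By the identity principle its interior is closed, and since $M$ is connected and $Z\ne M$, the interior is empty.

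Cover $M$ by the interiors of finitely many compact boxes $A_i\times B_i$, each contained in a foliation chart, where $A_i\subset\R^k$ and $B_i\subset\C^n$ are closed balls. On the $i$-th box $f$ is given by a holomorphic map $f_i$ defined near $B_i$. By Theorem~\ref{UniformFiniteness} there is an integer $c$ such that each set $B_i\cap f_i^{-1}(w)$ has at most $c$ components.

Let $L$ be a leaf disjoint from $Z$. The map $f$ has a constant value $w$ on $L$. If $A_i\times\{z\}\subset L$, then $f_i$ is an immersion at $z$, so $z$ is an isolated point of $f_i^{-1}(w)$. Therefore
\begin{equation}\label{PlaqueBound}
\text{a leaf disjoint from $Z$ has at most $c$ plaques in each box.}
\end{equation}

Now let $L$ be any leaf. Suppose that it contains plaques over distinct points $z_0,\dotsc,z_c$ of the interior of $B_i$. Paths in $L$ give holonomy maps $\gamma_j$, defined near $z_0$, with $\gamma_j(z_0)=z_j$. For $z$ near $z_0$ the points $\gamma_j(z)$ are distinct, lie in $B_i$, and correspond to plaques of one leaf. Since $Z$ is nowhere dense, $z$ can be chosen so that this leaf is disjoint from $Z$, contradicting \eqref{PlaqueBound}. Thus $L$ is covered by finitely many compact plaques, so it is compact.

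Suppose that the holonomy group of $L$ at an interior point $z_0$ of some $B_i$ contains distinct germs $\gamma_0,\dotsc,\gamma_c$. Represent them on a small ball about $z_0$. Since they are holomorphic, each of the sets $\{\gamma_j=\gamma_{j'}\}$, $j\ne j'$, is nowhere dense in this ball. So there is again a point $z$ whose leaf is disjoint from $Z$ and for which the $\gamma_j(z)$ are distinct points of $B_i$. This contradicts \eqref{PlaqueBound}, so the holonomy group has at most $c$ elements.
\end{proof}

Propositions~\ref{FirstIntegrals} and~\ref{BoundedPlaques} together give:

\begin{theorem}\label{GlobalStability}
Let $M$ be a closed connected manifold with a transversely holomorphic foliation. Suppose that the space $Y$ of stable leaves contains an effective Cartier divisor with nonempty compact support and ample normal bundle. Then every leaf is stable. In particular, $Y$ is compact and connected and $p:M\to Y$ is a Seifert fibration.
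\end{theorem}

The hypothesis concerns a compact divisor, but the theorem also yields a statement of Hartogs type in which none is given. Here and below, a product of a manifold $F$ and a complex manifold is foliated by the copies of $F$.

\begin{corollary}\label{Hartogs}
Let $M$ be a closed manifold with a transversely holomorphic foliation. Suppose that an open subset of $M$ is isomorphic to $F\times\{z\in\C^n:a<|z|<b\}$, where $F$ is closed and connected and $0<a<1<b$. Let $M'$ be the component of $M\setminus(F\times\{|z|=1\})$ which contains $F\times\{a<|z|<1\}$. Then every leaf in $M'$ is stable.
\end{corollary}

\begin{proof}
Cut $M$ along $F\times\{|z|=1\}$, which is a union of leaves, and keep the piece with interior $M'$. Attach $F\times(\PP^n\setminus\{|z|<1\})$ to the boundary component adjacent to $F\times\{a<|z|<1\}$. If the piece has a second boundary component, attach $F\times\{|z|\leq 1\}$ to it. The result is a closed connected manifold with a transversely holomorphic foliation, and the leaves in $M'$ and their holonomy groups are unchanged. Its space of stable leaves contains a neighborhood of the hyperplane at infinity of $\PP^n$, so Theorem~\ref{GlobalStability} applies.
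\end{proof}

\section{Plugs}\label{sPlugs}

Let $X$ be a connected projective manifold of dimension $n$ and $H\subset X$ an ample effective divisor. Let $F$ be a closed connected manifold of dimension $k$, pick $y\in F$, and let
\begin{equation}\label{TheSetK}
K=(F\times|H|)\cup(\{y\}\times X)\subset F\times X.
\end{equation}
This compact set has empty interior.

\begin{theorem}\label{Rigidity}
Let $M$ be a closed connected manifold with a transversely holomorphic foliation. Suppose that a neighborhood of $K$ in $F\times X$ is isomorphic to an open subset of $M$. Then the leaves of $M$ are the fibers of a smooth fiber bundle $\pi:M\to X$ with fiber $F$. The map $\pi$ is basic holomorphic, and $\pi(y,x)=x$ for $x\in X$.
\end{theorem}

\begin{proof}
The neighborhood contains $F\times U$ for some open set $U\supset|H|$. For $x\in U$ the set $F\times\{x\}$ is a leaf of $M$ with trivial holonomy. Thus $U$ is an open subset of $Y$, and by Theorem~\ref{GlobalStability} all leaves are stable. The space $Y$ is connected and normal, hence irreducible.

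Consider the holomorphic map
\begin{equation*}
\sigma:X\to Y,\quad \sigma(x)=p(y,x).
\end{equation*}
Since $\{y\}\times X$ is a transversal, $\sigma$ is locally a quotient map $T\to T/G$ by a holonomy group. So it is open with discrete fibers. Since $X$ is compact and $Y$ is connected, $\sigma$ is finite and surjective. For $x\in U$ the leaf $F\times\{x\}$ meets $\{y\}\times X$ once, so $\sigma$ has degree $1$. A finite map of degree $1$ from a connected manifold onto a normal space is biholomorphic.

In particular the local quotient maps $T\to T/G$ are injective, so the groups $G$ are trivial. As $\sigma$ is surjective, this applies to every leaf. Hence $\pi=\sigma^{-1}\circ p$ is a proper submersion, and therefore a fiber bundle. Its fibers over $U$ are copies of $F$.
\end{proof}

Let $A\subset\R^k$ and $B\subset\C^n$ be the closed unit balls and let $Q=A\times B$ be the standard flow box.

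\begin{definition}
A transversely holomorphic plug is a compact connected manifold with corners $W$ with a transversely holomorphic foliation, together with an isomorphism of a neighborhood of $\partial W$ in $W$ onto a neighborhood of $\partial Q$ in $Q$.
\end{definition}

No assumption is made on the topology of $W$, or on where a leaf which enters $W$ leaves it.

\begin{corollary}\label{NoPlugs}
Every transversely holomorphic plug is isomorphic to $Q$ as a transversely holomorphically foliated manifold. For each $z\in B$ there is exactly one leaf with boundary $\partial A\times\{z\}$, this leaf is a closed disk, and there are no other leaves.
\end{corollary}

\begin{proof}
View $Q$ as a subset of $S^k\times\PP^n$, with $S^k=\R^k\cup\{\infty\}$, and let $M$ be the result of replacing $Q$ by $W$. Apply Theorem~\ref{Rigidity} with $y=\infty$ and $H$ the hyperplane at infinity.

Each fiber of the projection $(S^k\times\PP^n)\setminus Q\to\PP^n$ is connected and meets $\{\infty\}\times\PP^n$. So $\pi$ agrees with this projection on $M\setminus W$, and by continuity on $\partial W$. The fiber of $\pi$ over a point $x\notin B$ is the leaf $S^k\times\{x\}$, which misses $W$. Therefore
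\begin{equation*}
W=\pi^{-1}(B)\setminus\big((S^k\setminus A)\times B\big).
\end{equation*}
Thus $\pi:W\to B$ is a fiber bundle whose fibers are the leaves of $W$. The fiber is the complement in $S^k$ of the interior of a smoothly embedded closed disk, so it is a closed disk. Since $B$ is contractible, the bundle is trivial.
\end{proof}

We do not assert that the isomorphism with $Q$ is the given one near the boundary.

\section{Formal foliations}\label{sFormal}

The notion of formal foliation and the statement of Thurston's theorem are recalled in the appendix. Keep $Q\subset S^k\times\PP^n$ as above, and let $K$ be the set \eqref{TheSetK} for $y=\infty$ and the hyperplane at infinity. Note that $K$ is disjoint from $Q$ and that $m=2n+k\geq 3$. Let
\begin{equation*}
W=Q\,\#\,(S^1\times S^{m-1})\,\#\,(S^2\times S^{m-2}),
\end{equation*}
the connected sums being taken in the interior of $Q$.

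\begin{lemma}\label{Framing}
The coordinate framing of $\R^k\times\C^n$ near $\partial W=\partial Q$ extends to a framing of $TW$.
\end{lemma}

\begin{proof}
Let $E_0\subset\R^{m+1}$ be a smooth convex body whose boundary has a flat part containing $Q$. Form the boundary connected sum $E_1\subset\R^{m+1}$ of $E_0$ with standardly embedded copies of $S^1\times D^m$ and $S^2\times D^{m-1}$, attached in the interior of $Q$. Then $\partial E_1$ is obtained from $\partial E_0$ by replacing $Q$ by $W$, and
\begin{equation*}
\chi(E_1)=\chi(S^1\vee S^2)=1=\chi(E_0).
\end{equation*}
The degree of the Gauss map of the boundary of a compact domain is the Euler characteristic of the domain \cite[Section 6]{Mi}. The Gauss maps of $\partial E_0$ and $\partial E_1$ agree on their common part, and the first is constant on $Q$. So the Gauss map of $W$, which is constant near $\partial W$, has degree $0$. By Hopf's theorem it is homotopic to a constant relative to a neighborhood of $\partial W$. The lemma follows, since $TW$ is the pullback of $TS^m$ by this map.
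\end{proof}

\begin{theorem}\label{NoThurston}
Let $n,k\geq 1$ and let $M$ be the closed manifold obtained from $S^k\times\PP^n$ by replacing $Q$ by $W$.
\begin{enumerate}
\item The product foliation of a neighborhood of $K$ extends to a formal transversely holomorphic foliation of $M$. Consequently its germ along $K$ extends to a smooth foliation of $M$.
\item Given a transversely holomorphic foliation of complex codimension $n$ near a closed ball $\Delta\subset\R^m$, the formal extension can be chosen to coincide with it near an embedded copy of $\Delta$.
\item No transversely holomorphic foliation of $M$ agrees with the product foliation near $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend the projection to $\P$-coordinates $Q\to B$ from a neighborhood of $\partial W$ to a smooth map $W\to B$. Together with the projection on $M\setminus W$, this gives a smooth map $g:M\to\PP^n$. It defines a holomorphic Haefliger structure $\HH$ with normal bundle $g^*T\PP^n$, which over $W$ is $W\times\C^n$. Define
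\begin{equation*}
\Phi:TM\to g^*T\PP^n
\end{equation*}
to be $dg$ outside $W$. On $W$ define it to be the framing $TW\to\R^k\times\C^n$ of Lemma~\ref{Framing} followed by the projection on $\C^n$. The two definitions agree near $\partial W$. So $(\HH,\Phi)$ is a formal foliation, and it is the product foliation outside $W$. Thurston's theorem now gives the smooth foliation. This proves (1).

For (2), let $\Delta'$ be a slightly larger concentric ball on which the given foliation is defined, and embed $\Delta'$ in the interior of $W$. We may choose $g$ to be constant near $\Delta'$. Let $\rho:\Delta'\to\Delta'$ be a smooth map which is the identity near $\Delta$ and is constant near $\partial\Delta'$. The pullback by $\rho$ of the given foliation is a holomorphic Haefliger structure on $\Delta'$ which is constant near the boundary. Any two constant structures are identified by a translation, so we can use this structure in place of $\HH$ over $\Delta'$. Its normal bundle is pulled back from a ball by a map that is constant near $\partial\Delta'$, so the trivialization over $W\setminus\Delta'$ extends over $\Delta'$.

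In this trivialization and the framing of $TW$, a bundle epimorphism is a map to the space of surjective linear maps $\R^m\to\R^{2n}$. That space is connected because $k\geq 1$. The canonical epimorphism of the given foliation near $\Delta$ and the map $\Phi$ on $\Delta'$ are both defined on balls, so they are both null homotopic. They can therefore be joined across the shell between $\Delta$ and $\partial\Delta'$. This proves (2).

Suppose that there is a foliation as in (3). By Theorem~\ref{Rigidity}, $M$ is an $S^k$-bundle over $\PP^n$. By the Gysin sequence the sum of its Betti numbers is at most $2(n+1)$. But
\begin{equation*}
M=(S^k\times\PP^n)\,\#\,(S^1\times S^{m-1})\,\#\,(S^2\times S^{m-2}),
\end{equation*}
so this sum is $2(n+1)+4$.
\end{proof}

By (2) and (3), the relative existence theorem cannot be restored by requiring the formal foliation to contain a fixed foliated ball. The failure is also local. The restriction of $(\HH,\Phi)$ to $W$ is a formal foliation which is a flow box near $\partial W$. By Corollary~\ref{NoPlugs} there is no transversely holomorphic foliation of $W$ with this property, because $W$ is not contractible.

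\section{Submanifolds of higher codimension}\label{sHigherCodimension}

Theorem~\ref{GlobalStability} fails for general submanifolds with ample normal bundle, even for holomorphic foliations of compact complex manifolds. The example uses the standard cyclic quotient of the complement of two disjoint linear subspaces in projective space.

\begin{example}
Let $q\geq 2$ and write the points of $\PP^{2q+1}$ as $[z:w]$ with $z,w\in\C^{q+1}$. Let
\begin{equation*}
\Lambda_0=\{z=0\},\quad\Lambda_\infty=\{w=0\},\quad\Omega=\PP^{2q+1}\setminus(\Lambda_0\cup\Lambda_\infty).
\end{equation*}
For $\lambda>1$ let $\tau[z:w]=[\lambda z:w]$. The function $|z|/|w|:\Omega\to(0,\infty)$ is proper, and $\tau$ multiplies it by $\lambda$. So $\Omega/\langle\tau\rangle$ is a compact connected complex manifold. Let $M$ be its projectivized tangent bundle.

A point of $\PP(T\Omega)$ is a pair $(x,l)$ consisting of a projective line $l$ and a point $x\in l\cap\Omega$. The map $(x,l)\mapsto l$ is a holomorphic submersion to the Grassmannian $\mathbb G$ of lines, and its fibers are connected. The foliation by these fibers is invariant under $\tau$, so it descends to a holomorphic foliation of $M$ by curves.

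The lines that meet $\Lambda_0\cup\Lambda_\infty$ form a subvariety of $\mathbb G$ of codimension $q$. So a general linear section $C$ of $\mathbb G$ of dimension $q-1$ consists of lines contained in $\Omega$. It is smooth and has ample normal bundle. The lines belonging to a small compact neighborhood of $C$ sweep out a compact subset of $\Omega$. If $\lambda$ is large, this set is disjoint from its images by the nontrivial powers of $\tau$. Then a neighborhood of $C$ in $\mathbb G$ is an open subset of the space $Y$ of stable leaves of $M$.

On the other hand, let $l$ be a line which meets $\Lambda_0$ in one point and misses $\Lambda_\infty$. No nontrivial power of $\tau$ preserves $l$, since the forward orbits of points of $\Omega$ converge to points of $\Lambda_\infty$. The corresponding leaf of $M$ is therefore isomorphic to $l\cap\Omega\cong\C$, and it is not compact.
\end{example}

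\appendix

\section{Haefliger structures}

A holomorphic Haefliger structure $\HH$ of codimension $n$ on $M$, see \cite{Ha}, is given by an open cover $\{U_\alpha\}$, smooth maps $g_\alpha:U_\alpha\to\C^n$, and germs of biholomorphic maps $\gamma_{\alpha\beta}(x)$ sending $g_\beta(x)$ to $g_\alpha(x)$ for $x\in U_\alpha\cap U_\beta$. These germs are required to be represented, locally in $x$, by a single map, and to satisfy
\begin{equation*}
\gamma_{\alpha\beta}\circ\gamma_{\beta\epsilon}=\gamma_{\alpha\epsilon}.
\end{equation*}
Their derivatives define the normal bundle $\nu\HH$, and the $dg_\alpha$ define a homomorphism $TM\to\nu\HH$. The structure is a transversely holomorphic foliation where this homomorphism is surjective.

A formal transversely holomorphic foliation is a pair $(\HH,\Phi)$ in which $\Phi:TM\to\nu\HH$ is an arbitrary real bundle epimorphism. It is said to be a foliation on an open set if on that set $\Phi$ is the homomorphism defined by the $dg_\alpha$. Formal smooth foliations are defined in the same way, with germs of diffeomorphisms.

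Thurston's theorem \cite{Th} states that a formal smooth foliation of real codimension at least $2$ which is a foliation near a closed set is homotopic, relative to a neighborhood of that set, to a foliation of the whole manifold.

\end{document}
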